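\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ON}{\overline{\mathbb{N}}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Continuous dependence by integration by parts]
{Continuous dependence for locally Lipschitz stochastic evolution equations by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kunze and van Neerven on the convergence of
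maximal solutions, and of their exit times, for semilinear stochastic evolution equations
in UMD Banach spaces when the generators, the locally Lipschitz coefficients and the
initial values converge. The hypotheses are unchanged. An integration by parts expresses
the deterministic and the stochastic convolution through one linear operator between
H\"older spaces. The truncated equations then become a single contraction problem on the
whole time interval, and the truncation is removed by a comparison of exit times.

The same operator yields a direct proof of global existence for reaction diffusion type
equations with a dissipative reaction term and noise of linear growth.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stability of the problem
\begin{equation}\label{SCP}\tag{SCP}
\begin{aligned}
dX(t)&=[AX(t)+F(t,X(t))]\,dt+G(t,X(t))\,dW_H(t),\\
X(0)&=\xi,
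\end{aligned}
\end{equation}
under simultaneous perturbation of $A$, $F$, $G$ and $\xi$. Here $A$ generates an analytic
semigroup $S$ on a UMD space $E$, the coefficients are locally Lipschitz, and $W_H$ is an
$H$-cylindrical Brownian motion. Answering a question from \cite{B97}, Kunze and van Neerven
\cite[Theorem 3.3]{KvN} showed that convergence of the data implies convergence of the
maximal solutions up to suitable exit times, and they located the exit times of the limit.
We give a simpler proof of their theorem, which is Theorem \ref{t.main} below.

As in \cite{KvN}, we first truncate the coefficients outside a ball, prove convergence for
the truncated equations, and then remove the truncation. In \cite{KvN} the middle step is
obtained by adapting the main results of \cite{KvN11}. These depend on $\g$-boundedness, on the
Kalton--Weis multiplier theorem and an approximation theorem for such multipliers, and on the
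convolution estimates of \cite{NVW08}, which use factorisation and Besov spaces. The fixed
point argument runs in weighted $\g$-norms on short intervals, which then have to be joined.

We use instead the identity
\begin{equation}\label{eq.ibp}
\int_0^t S(t-s)\,dM(s)=S(T)M(t)-\int_0^T AS(s)\,[M(t)-M(t-s)]\,ds,
\end{equation}
where $M$ is $\int_0^\cdot F\,ds$ or $\int_0^\cdot G\,dW_H$, extended by zero to negative
times. On the right the semigroup stands outside the stochastic integral. Operator norm
bounds therefore suffice for the estimates, and dominated convergence suffices for the passage
to the limit. The fixed point problem can be solved in one step on $[0,T]$, in an
ordinary H\"older space of $L^p(\Omega)$-valued functions.

The individual ingredients have precedents. Formulas like \eqref{eq.ibp} define the pathwise
mild solutions of Pronk and Veraar \cite{PV}, and convolutions against H\"older paths are
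familiar from the theory of Young equations \cite{GLT}. Closest to our Lemma \ref{l.conv} is
an estimate of Cox and Hausenblas \cite{CH}, who differentiate the kernel to obtain H\"older
regularity in $L^p(\Omega)$ and then apply Kolmogorov's criterion. Their argument uses
$\g$-boundedness, and their perturbation theorem concerns globally Lipschitz coefficients and
norm estimates for the resolvents. Lemma \ref{l.gamma} combines a simple case of the embedding
theorem of \cite{KNVW}, used for a related purpose in \cite{KvN11,NVW08}, with an inequality of
Kalton and Weis (see \cite[Proposition 13.9]{vN}); we prove both. Exponential weights in
fixed point arguments go back to Bielecki, and the semicontinuity of exit times is classical.
Other approximation theorems, in Hilbert spaces and in UMD spaces of type $2$,
can be found in \cite{MDZ} and \cite{GLW}, respectively.

Section \ref{s.loc} contains a short proof of the localisation theorem
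\cite[Theorem 2.1]{KvN}. The main theorem is stated and proved in Section \ref{s.main}; the
semigroup facts it requires are derived in the appendix. Section \ref{s.global}, which is not
needed for the main theorem, recovers the global existence theorem \cite[Theorem 4.9]{KvN}.
No result of \cite{KvN} or \cite{KvN11} is used. From \cite{NVW08} we take only the
statements about a single equation which define the solutions under discussion.

We fix $0<T<\infty$ and a probability space $(\Omega,\F,\P)$ with a filtration
$(\F_t)_{t\in[0,T]}$. As usual we may take $H$ to be separable and $\F_0$ to contain the null
sets. We put $\ON=\N\cup\{\infty\}$ and $\inf\emptyset=T$. Constants implied by
$\lesssim$ never depend on the index $n\in\ON$ or on the time variables.

\section{Convergence up to exit times}\label{s.loc}

Let $Z$ be a Banach space. For $n\in\ON$ let $(X_n(t))_{t\in[0,\sigma_n)}$ be a continuous
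adapted $Z$-valued process whose lifetime $\sigma_n\in(0,T]$ is an explosion time, that is,
$\limsup_{t\uparrow\sigma_n}\|X_n(t)\|=\infty$ on $\{\sigma_n<T\}$. Put
\[
\rho_n^{(r)}:=\inf\{t\in[0,\sigma_n):\ \|X_n(t)\|>r\}.
\]
By continuity, the infimum may equally be taken over $(0,\sigma_n)$, and
$\rho_n^{(r)}\uparrow\sigma_n$ as $r\to\infty$. Suppose that for every $r>0$ there are
continuous adapted processes $X_n^{(r)}$ on $[0,T]$ such that
\begin{itemize}
\item[(a)] almost surely, $X_n^{(r)}=X_n$ on $[0,\rho_n^{(r)}]\cap[0,\sigma_n)$;
\item[(b)] $X_n^{(r)}\to X_\infty^{(r)}$ in $L^0(\Omega;C([0,T];Z))$.
\end{itemize}
Convergence in $L^0(\Omega;B_{\rm b}([0,T];Z))$ will mean that the supremum over $[0,T]$ of
the norm of the difference tends to $0$ in probability.

\begin{thm}\label{t.loc}
Assume {\rm (a)} and {\rm (b)}, and let $r,\eps>0$.
\begin{enumerate}
\item Almost surely,
$\liminf_n\rho_n^{(r)}\le\rho_\infty^{(r)}\le\limsup_n\rho_n^{(r+\eps)}$.
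Every subsequence has a further subsequence $(n_j)$ such that, almost surely,
\[
\limsup_j\rho_{n_j}^{(r)}\le\rho_\infty^{(r)}\le\liminf_j\rho_{n_j}^{(r+\eps)}.
\]
\item $X_n\one_{[0,\rho_\infty^{(r)}\wedge\rho_n^{(r+\eps)})}\to
X_\infty\one_{[0,\rho_\infty^{(r)})}$ in $L^0(\Omega;B_{\rm b}([0,T];Z))$.
\item $X_n\one_{[0,\sigma_\infty\wedge\sigma_n)}\to X_\infty\one_{[0,\sigma_\infty)}$ in
$L^0(\Omega\times[0,T];Z)$.
\end{enumerate}
\end{thm}

\begin{proof}
For $f\in C([0,T];Z)$ put $e_s(f):=\inf\{t\in[0,T):\|f(t)\|>s\}$. Directly from this definition,
\begin{equation}\label{eq.exit}
e_s(f)\le e_{s+\delta}(g)\ \text{ if }\ \|f-g\|_\infty\le\delta,
\qquad\text{and}\qquad \lim_{\delta\downarrow0}e_{s+\delta}(g)=e_s(g).
\end{equation}
Let $R:=r+2\eps$, $f_n:=X_n^{(R)}$ and $\Delta_n:=\|f_n-f_\infty\|_\infty$. Almost surely,
\[
\rho_n^{(s)}=e_s(f_n)\qquad(0<s<R,\ n\in\ON).
\]
Indeed, if $\rho_n^{(R)}=T$, then $f_n=X_n$ on $[0,T)$. Otherwise the two paths agree on
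$[0,\rho_n^{(R)}]$ and have norm at least $R>s$ at the right endpoint, so both exit times
are determined by this interval. Now \eqref{eq.exit} gives
\begin{equation}\label{eq.upper}
\rho_n^{(r)}\le e_{r+\Delta_n}(f_\infty),
\end{equation}
and on the event $\{\Delta_n\le\eps\}$ it gives, together with (a),
\begin{equation}\label{eq.lower}
\rho_\infty^{(r)}\le\rho_n^{(r+\eps)}\le\sigma_n,\qquad
\sup_{t<\rho_\infty^{(r)}}\|X_n(t)-X_\infty(t)\|\le\Delta_n .
\end{equation}

(1) By (b), every subsequence has a further subsequence along which $\Delta_n\to0$ almost
surely. Along it, the asserted inequalities follow from \eqref{eq.exit}--\eqref{eq.lower}.
They imply those for the full sequence, since the upper and lower limits of a subsequence lie
between those of the sequence.

(2) This is immediate from \eqref{eq.lower} and (b).

(3) Let $0<\delta\le\eps$. By \eqref{eq.lower}, the set of $(\omega,t)$ where the two sides differ
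by more than $\delta$ has measure at most
$T\,\P(\Delta_n>\delta)+\E(\sigma_\infty-\rho_\infty^{(r)})$.
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Semilinear stochastic equations}\label{s.main}

\subsection{Hypotheses and the main theorem}

Let $E$ be a UMD space with type $\tau\in(1,2]$. Let $2<p<\infty$ and
$\theta,\kappa_F,\kappa_G\in[0,\frac12)$ satisfy
\begin{equation}\label{eq.exps}
\theta+\kappa_F<\tfrac32-\tfrac1\tau,\qquad \theta+\kappa_G<1-\tfrac1p-\tfrac1\tau .
\end{equation}
We work in the setting of \cite[Section 3.1]{KvN}. All constants in the following hypotheses
are uniform in $n\in\ON$.

\begin{itemize}
\item[(A1)] The operators $A_n$ are closed and densely defined on $E$, and for some
$w\in\mathbb{R}$ the operators $(z-w)R(z,A_n)$, $\mathrm{Re}\,z>w$, exist and are uniformly bounded.
\item[(A2)] $R(z,A_n)x\to R(z,A_\infty)x$ for all $x\in E$ and $\mathrm{Re}\,z>w$.
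\item[(A3)] Fix $w'>w$. For $|\alpha|<\frac12$, the fractional domain or extrapolation space
normed by $\|(w'-A_n)^\alpha x\|$ does not depend on $n$, and these norms are uniformly
equivalent. We denote this space by $E_\alpha$, with norm $\|\cdot\|_\alpha$.
\end{itemize}
In \cite{KvN} the identification for negative $\alpha$ is recorded just after (A3), as part of
the setting. It is what allows the semigroup $S_n$ generated by $A_n$ to act on the values of
the coefficients. Each $E_\alpha$ is isomorphic to $E$, hence UMD with type $\tau$.

We write $\g(\mathscr H,Z)$ for the space of $\g$-radonifying operators, identify functions
with the integral operators they represent, and put
$L^2_\g(\mu):=L^2(\mu;E_\theta)\cap\g(L^2(\mu),E_\theta)$. The coefficients are maps
\[
F_n:[0,T]\times\Omega\times E_\theta\to E_{-\kappa_F},\qquad
G_n:[0,T]\times\Omega\times E_\theta\to\g(H,E_{-\kappa_G}).
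\]
For fixed $x\in E_\theta$ and $h\in H$, the processes $F_n(\cdot,\cdot,x)$ and
$G_n(\cdot,\cdot,x)h$ are strongly measurable and adapted, and the same is required of the maps
$G_n^{(r)}$ below.

\begin{itemize}
\item[(F1)] Uniformly in $(t,\omega)$, the map $F_n(t,\omega,\cdot)$ is Lipschitz on every ball
and $F_n(t,\omega,0)$ is bounded.
\item[(F2)] For almost all $(t,\omega)$ we have $F_n(t,\omega,x)\to F_\infty(t,\omega,x)$ for all $x\in E_\theta$.
\item[(G1)] For each $r>0$ there are maps $G_n^{(r)}$, equal to $G_n$ for $\|x\|_\theta\le r$,
and a constant $C_r$ such that
\begin{align*}
\|G_n^{(r)}(\cdot,\omega,\phi)-G_n^{(r)}(\cdot,\omega,\psi)\|_{\g(L^2(\mu;H),E_{-\kappa_G})}
&\le C_r\|\phi-\psi\|_{L^2_\g(\mu)},\\
\|G_n^{(r)}(\cdot,\omega,0)\|_{\g(L^2(\mu;H),E_{-\kappa_G})}&\le C_r
\end{align*}
for all $\omega$, all Borel probability measures $\mu$ on $[0,T]$ and all $\phi,\psi\in L^2_\g(\mu)$.
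\item[(G2)] For each $r>0$ and almost all $\omega$ we have
$G_n^{(r)}(\cdot,\omega,x)\to G_\infty^{(r)}(\cdot,\omega,x)$ in
$\g(L^2(\mu;H),E_{-\kappa_G})$ for all $x\in E_\theta$ and all such $\mu$.
\end{itemize}
Let $F_n^{(r)}(t,\omega,x):=F_n(t,\omega,\pi_rx)$, where $\pi_r$ is the radial retraction onto
the ball of radius $r$. Since $\pi_r$ is $2$-Lipschitz, these maps are globally Lipschitz,
uniformly in $(n,t,\omega)$, and they satisfy (F2).

We recall what is meant by the solution for $\xi_n\in L^p(\Omega,\F_0;E_\theta)$. Put
\[
S*f(t):=\int_0^tS(t-s)f(s)\,ds,\qquad S\diamond\Phi(t):=\int_0^tS(t-s)\Phi(s)\,dW_H(s),
\]
and fix $\alpha_0\in(\theta+\kappa_G+\frac1p,\frac12)$. By \cite[Theorem 6.2]{NVW08}, the truncated equation
\begin{equation}\label{eq.mild}
X=S_n(\cdot)\xi_n+S_n*F_n^{(r)}(\cdot,X)+S_n\diamond G_n^{(r)}(\cdot,X)
\end{equation}
has a unique solution $X_n^{(r)}$ among the adapted $X\in L^p(\Omega;C([0,T];E_\theta))$ with
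\begin{equation}\label{eq.class}
\sup_{t\le T}\|(t-\cdot)^{-\alpha_0}X\|_{L^p(\Omega;\g(L^2(0,t),E_\theta))}<\infty .
\end{equation}
The maximal solution $(X_n(t))_{t\in[0,\sigma_n)}=\sol(A_n,F_n,G_n,\xi_n)$ is obtained by joining
these processes. Its lifetime is an explosion time, and condition (a) of Section \ref{s.loc}
holds with $Z=E_\theta$ \cite[Theorem 8.1 and Lemma 8.2]{NVW08}. So it remains to verify (b).

\begin{prop}\label{p.global}
Assume {\rm (A1)--(A3), (F1), (F2), (G1), (G2)} and \eqref{eq.exps}, and let
$\xi_n\to\xi_\infty$ in $L^p(\Omega,\F_0;E_\theta)$. Then, for every $r>0$,
\[
X_n^{(r)}\to X_\infty^{(r)}\quad\text{in }L^p(\Omega;C([0,T];E_\theta)).
\]
\end{prop}

The proof occupies the next two subsections. Together with Theorem \ref{t.loc}, the proposition
gives the main theorem at once.

\begin{thm}\label{t.main}
Under the assumptions of Proposition \ref{p.global}, let $X_n=\sol(A_n,F_n,G_n,\xi_n)$, with
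lifetime $\sigma_n$, and let $\rho_n^{(r)}=\inf\{t\in(0,\sigma_n):\|X_n(t)\|_\theta>r\}$.
Then for all $r,\eps>0$:
\begin{enumerate}
\item $\liminf_n\rho_n^{(r)}\le\rho_\infty^{(r)}\le\limsup_n\rho_n^{(r+\eps)}$ almost surely;
\item $X_n\one_{[0,\rho_\infty^{(r)}\wedge\rho_n^{(r+\eps)})}\to
X_\infty\one_{[0,\rho_\infty^{(r)})}$ in $L^0(\Omega;B_{\rm b}([0,T];E_\theta))$;
\item $X_n\one_{[0,\sigma_\infty\wedge\sigma_n)}\to X_\infty\one_{[0,\sigma_\infty)}$ in
$L^0(\Omega\times[0,T];E_\theta)$.
\end{enumerate}
\end{thm}

\subsection{Two estimates}

Let $\|\cdot\|_p$ denote the norm of $L^p(\Omega;Z)$, the space $Z$ being clear from the context.
Let $C_0^\lambda(Z)$ be the space of $\lambda$-H\"older functions $u:[0,T]\to L^p(\Omega;Z)$
with $u(0)=0$, and put
\[
[u]_{\lambda,t}:=\sup_{0\le t_1<t_2\le t}\frac{\|u(t_2)-u(t_1)\|_p}{(t_2-t_1)^\lambda}.
\]
For an interval $I\subseteq(0,T)$ with Lebesgue measure we abbreviate
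\[
|\phi|_I:=\|\phi\|_{L^p(\Omega;L^2_\g(I))},\qquad
\|\Phi\|_{\g,I}:=\|\Phi\|_{L^p(\Omega;\g(L^2(I;H),E_{-\kappa_G}))}.
\]
Besides the ideal property of $\g$-norms we use two standard facts.

\emph{The It\^o isomorphism} \cite{NVW07}. If $Z$ is UMD, the stochastic integral is a bounded
linear map into $L^p(\Omega;Z)$ on the closed subspace of adapted elements of
$L^p(\Omega;\g(L^2(0,t;H),Z))$. In particular, $\|\int_I\Phi\,dW_H\|_p\lesssim\|\Phi\|_{\g,I}$.

\emph{Kolmogorov's criterion.} If $\lambda>\frac1p$, every $u\in C_0^\lambda(Z)$ has a
continuous modification, which we always choose, and
\begin{equation}\label{eq.kolm}
\|u\|_{L^p(\Omega;C([0,t];Z))}\lesssim[u]_{\lambda,t}.
\end{equation}

The first lemma provides the $\g$-norm bounds needed to apply (G1).

\begin{lem}\label{l.gamma}
Let $I=(s_0,s_1)\subseteq(0,T)$.
\begin{enumerate}
\item If $\lambda>\max\{\frac1p,\frac1\tau-\frac12\}$ and $u\in C_0^\lambda(E_\theta)$, then
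$|u|_I\lesssim|I|^{1/2}[u]_{\lambda,s_1}$.
\item We have $|S_n(\cdot)\xi_n|_I\lesssim|I|^{1/2}$ and
$|S_n(\cdot)\xi_n-S_\infty(\cdot)\xi_\infty|_{(0,T)}\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Divide $I$ into $2^k$ equal intervals, and let $u_k$ be the step process which on each of them
takes the value of $u$ at the left endpoint. Then $|u_0|_I\lesssim|I|^{1/2}[u]_{\lambda,s_1}$.
Moreover, $u_{k+1}-u_k=\sum_{j=1}^{2^k}\one_{J_j}d_j$, where the $J_j$ are disjoint intervals of length
$\ell=2^{-k-1}|I|$ and $\|d_j\|_p\le\ell^\lambda[u]_{\lambda,s_1}$. Since $E_\theta$ has type
$\tau\le2$, the $L^2_\g(I)$-norm of this sum is
$\lesssim\ell^{1/2}(\sum_j\|d_j\|_\theta^\tau)^{1/\tau}$. The triangle inequality in
$L^{p/\tau}(\Omega)$ gives
\[
|u_{k+1}-u_k|_I\lesssim|I|^{1/2}\,2^{-k(\lambda+\frac12-\frac1\tau)}[u]_{\lambda,s_1}.
\]
These bounds are summable. Hence $(u_k)$ converges in $L^p(\Omega;L^2_\g(I))$, and the limit is
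$u$ by path continuity.

(2) If $\phi\in C^1((s_0,s_1];E_\theta)$, then
$\phi=\one_I\phi(s_1)-\int_I\one_{(s_0,s)}\phi'(s)\,ds$ on $I$. The $L^2_\g(I)$-norm of
$\one_Jx$ is a constant multiple of $|J|^{1/2}\|x\|_\theta$. For a process with such paths,
Minkowski's inequality therefore gives
\[
|\phi|_I\lesssim|I|^{1/2}\|\phi(s_1)\|_p+\int_I(s-s_0)^{1/2}\|\phi'(s)\|_p\,ds .
\]
For $\phi=S_n(\cdot)\xi_n$, Lemma \ref{l.sg} yields $\|\phi(s_1)\|_p\lesssim1$ and
$\|\phi'(s)\|_p\lesssim s^{-1}\le(s-s_0)^{-1}$, which proves the first assertion. For the second,
take $\phi=S_n(\cdot)\xi_n-S_\infty(\cdot)\xi_\infty$ and $I=(0,T)$, and use Lemma \ref{l.sg}(2)
and dominated convergence.
\end{proof}

The second lemma treats both convolutions. Let $\kappa\in\{\kappa_F,\kappa_G\}$ and
$0<\nu<\beta-\theta-\kappa$, where $\beta\le1$. Extend $M\in C_0^\beta(E_{-\kappa})$ by zero to
negative times, which preserves its H\"older constants, and define
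\[
L_nM(t):=S_n(T)M(t)-\int_0^TA_nS_n(s)\,[M(t)-M(t-s)]\,ds .
\]

\begin{lem}\label{l.conv}
\begin{enumerate}
\item $L_n$ maps $C_0^\beta(E_{-\kappa})$ into $C_0^\nu(E_\theta)$, preserves adaptedness, and
satisfies $[L_nM]_{\nu,t}\lesssim[M]_{\beta,t}$.
\item If $(M_n)$ is bounded in $C_0^\beta(E_{-\kappa})$ and $M_n(t)\to M_\infty(t)$ in $L^p$ for
all $t$, then $L_nM_n(t)\to L_\infty M_\infty(t)$ in $L^p(\Omega;E_\theta)$ for all $t$.
\item Let $\kappa=\kappa_G$ and let $\Phi$ be adapted with $\|\Phi\|_{\g,I}\lesssim|I|^\beta$ for
all $I$. Then $S_n\diamond\Phi$ exists in $E_\theta$ and equals $L_n\int_0^\cdot\Phi\,dW_H$.
Likewise, $S_n*f=L_n\int_0^\cdot f\,ds$ for every strongly measurable $E_{-\kappa_F}$-valued
process $f$ with $\sup_s\|f(s)\|_p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\zeta:=\beta-\nu$, so that $\theta+\kappa<\zeta<\beta$. By Lemma \ref{l.sg},
$\|A_nS_n(s)\|_{\mathscr L(E_{-\kappa},E_\theta)}\lesssim s^{-1-\zeta}$. The integrand in
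$L_nM(t)$ is thus of order $s^{\beta-1-\zeta}=s^{\nu-1}$. So the integral converges in
$L^p(\Omega,\F_t;E_\theta)$ when $M$ is adapted, and in $L^p(\Omega;E_\theta)$ in general.
Moreover, (2) follows from Lemma \ref{l.sg}(2) by dominated convergence.

(1) Let $0\le t_1<t_2\le t$ and $h=t_2-t_1$. Pairing the four terms in the two possible ways, we get
\[
\|M(t_2)-M(t_2-s)-M(t_1)+M(t_1-s)\|_p\le2(s\wedge h)^\beta[M]_{\beta,t}.
\]
Consequently,
\[
\|L_nM(t_2)-L_nM(t_1)\|_p\lesssim
\Big(h^\beta+\int_0^\infty s^{-1-\zeta}(s\wedge h)^\beta\,ds\Big)[M]_{\beta,t}
\lesssim h^\nu[M]_{\beta,t}.
\]

(3) Since $S_n(t-v)=S_n(T)-\int_{t-v}^TA_nS_n(s)\,ds$ for $0<v<t$, we have, pointwise on $(0,t)$,
\begin{equation}\label{eq.layer}
S_n(t-\cdot)\Phi=S_n(T)\Phi-\int_0^TA_nS_n(s)\one_{(t-s,t)}\Phi\,ds .
\end{equation}
As a function of $s>0$ with values in the adapted subspace of
$L^p(\Omega;\g(L^2(0,t;H),E_\theta))$, the integrand is continuous and has norm
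$\lesssim s^{\nu-1}$. So the right-hand side also exists in that space, as a Bochner integral.
It is represented by the left-hand side: on functions in $L^2(0,t;H)$ vanishing near $t$ this is
Fubini's theorem, and such functions are dense. Now apply the stochastic integral, a bounded
linear map, to \eqref{eq.layer}. For $f$ the argument is the same, with $\beta=1$, the space
$L^p(\Omega;L^1(0,t;E_\theta))$ and the Lebesgue integral.
\end{proof}

\subsection{Proof of Proposition \ref{p.global}}

We fix $r$ and omit the superscript $(r)$. Choose $\lambda$ and $\nu$ with
\[
\max\{\tfrac1p,\tfrac1\tau-\tfrac12\}<\lambda<\nu<\min\{\tfrac12-\theta-\kappa_G,\,1-\theta-\kappa_F\}.
\]
This is possible because \eqref{eq.exps} says that
$\frac12-\theta-\kappa_G>\frac1p+(\frac1\tau-\frac12)$ and
$1-\theta-\kappa_F>\frac1\tau-\frac12$, while $1-\theta-\kappa_F>\frac12-\theta>\frac1p$.

Let $\Y$ be the Banach space of adapted elements of $C_0^\lambda(E_\theta)$. For $u\in\Y$ put
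$\phi_n^u:=S_n(\cdot)\xi_n+u$ and
\begin{gather*}
N_n^u:=\int_0^\cdot F_n(s,\phi_n^u(s))\,ds,\qquad
M_n^u:=\int_0^\cdot G_n(s,\phi_n^u(s))\,dW_H(s),\\
\Lambda_nu:=L_nN_n^u+L_nM_n^u.
\end{gather*}
The integrands are measurable and adapted, since the coefficients are continuous in $x$
(for $G_n$, take Dirac measures in (G1)).

\medskip
\emph{Step 1: Estimates.} Apply (G1) with normalised Lebesgue measure on an interval
$I\subseteq(0,t)$, multiply by $|I|^{1/2}$, and use Lemma \ref{l.gamma}. For $u,v\in\Y$ this gives
\begin{align*}
\|G_n(\cdot,\phi_n^u)\|_{\g,I}&\lesssim|I|^{1/2}(1+[u]_{\lambda,t}),\\
\|G_n(\cdot,\phi_n^u)-G_n(\cdot,\phi_n^v)\|_{\g,I}&\lesssim|I|^{1/2}[u-v]_{\lambda,t}.
\end{align*}
By the It\^o isomorphism and the Lipschitz continuity of $F_n$,
\begin{align*}
[N_n^u]_{1,t}+[M_n^u]_{1/2,t}&\lesssim1+[u]_{\lambda,t},\\
[N_n^u-N_n^v]_{1,t}+[M_n^u-M_n^v]_{1/2,t}&\lesssim[u-v]_{\lambda,t}.
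\end{align*}
Lemma \ref{l.conv}, with $(\beta,\kappa)=(1,\kappa_F)$ and $(\frac12,\kappa_G)$, now shows that
$\Lambda_n$ maps $\Y$ into itself and that
\begin{equation}\label{eq.gain}
[\Lambda_nu]_{\nu,t}\lesssim1+[u]_{\lambda,t},\qquad
[\Lambda_nu-\Lambda_nv]_{\nu,t}\lesssim[u-v]_{\lambda,t}.
\end{equation}
It also shows that $\phi_n^u$ solves \eqref{eq.mild} whenever $\Lambda_nu=u$.

\medskip
\emph{Step 2: The maps $\Lambda_n$ are uniform contractions.} For $K>0$ give $\Y$ the
equivalent norm $\tn{u}:=\sup_{t\le T}e^{-Kt}[u]_{\lambda,t}$. Let $z=\Lambda_nu-\Lambda_nv$ and
$h>0$. Splitting increments at time $t-h$, and then using \eqref{eq.gain} on $[0,t-h]$ and on $[0,t]$,
we find
\[
[z]_{\lambda,t}\le[z]_{\lambda,t-h}+h^{\nu-\lambda}[z]_{\nu,t}
\le C\,(e^{-Kh}+h^{\nu-\lambda})\,e^{Kt}\,\tn{u-v}.
\]
Here the term $[z]_{\lambda,t-h}$ is absent if $t\le h$, and $C$ is independent of $n$, $t$, $h$
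and $K$. Choose first $h$ and then $K$ so that $C(e^{-Kh}+h^{\nu-\lambda})\le\frac12$. Then each
$\Lambda_n$ has a unique fixed point $Y_n\in\Y$, and
\begin{equation}\label{eq.fix}
\tn{Y_n-Y_\infty}\le2\,\tn{\Lambda_nY_\infty-\Lambda_\infty Y_\infty}.
\end{equation}

\emph{Step 3: $\Lambda_nu\to\Lambda_\infty u$ in $\Y$ for every $u\in\Y$.} We have
$\sup_s\|\phi_n^u(s)-\phi_\infty^u(s)\|_p\to0$ by Lemma \ref{l.sg}. So the uniform Lipschitz bound,
(F2) and dominated convergence give $N_n^u(t)\to N_\infty^u(t)$ in $L^p$ for all $t$.

Step functions are dense in $L^2_\g(0,T)$. Indeed, the dyadic averaging operators are contractions
for both of its norms, and in each norm they converge to the identity on the dense subspace
$L^2(0,T)\otimes E_\theta$. For almost all $\omega$, (G2) gives
\[
G_n(\cdot,\omega,\psi)\to G_\infty(\cdot,\omega,\psi)\quad\text{in }\g(L^2(0,T;H),E_{-\kappa_G})
\]
for all step functions $\psi$, and by (G1) this extends to all $\psi\in L^2_\g(0,T)$. Take
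$\psi=\phi_\infty^u(\omega)$. By dominated convergence in $\omega$ and Lemma \ref{l.gamma}(2),
\begin{align*}
&\|G_n(\cdot,\phi_n^u)-G_\infty(\cdot,\phi_\infty^u)\|_{\g,(0,T)}\\
&\qquad\lesssim|\phi_n^u-\phi_\infty^u|_{(0,T)}
+\|G_n(\cdot,\phi_\infty^u)-G_\infty(\cdot,\phi_\infty^u)\|_{\g,(0,T)}\to0 .
\end{align*}
Thus $M_n^u(t)\to M_\infty^u(t)$ in $L^p$ for all $t$.

By Lemma \ref{l.conv}(2), $z_n:=\Lambda_nu-\Lambda_\infty u$ tends to $0$ in $L^p(\Omega;E_\theta)$ at every $t$.
By \eqref{eq.gain} the sequence $(z_n)$ is bounded in $C_0^\nu(E_\theta)$, so the convergence is uniform in $t$, and
\[
[z_n]_{\lambda,T}\le[z_n]_{\nu,T}^{\lambda/\nu}\,\big(2\sup_t\|z_n(t)\|_p\big)^{1-\lambda/\nu}\to0 .
\]

\emph{Step 4: Conclusion.} By \eqref{eq.fix}, Step 3, \eqref{eq.kolm} and Lemma \ref{l.sg}(2), the
processes $\tilde X_n:=S_n(\cdot)\xi_n+Y_n$ converge to $\tilde X_\infty$ in
$L^p(\Omega;C([0,T];E_\theta))$. They solve \eqref{eq.mild}, and
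$|\tilde X_n|_I\lesssim|I|^{1/2}$ by Lemma \ref{l.gamma}. Splitting $(0,t)$ at the points
$t-2^{-k}t$, we bound the norm in \eqref{eq.class} by a multiple of
$\sum_{k\ge0}(2^{-k}T)^{1/2-\alpha_0}<\infty$. Hence $\tilde X_n=X_n^{(r)}$. This proves Proposition
\ref{p.global}, and with it Theorem \ref{t.main}. \qed

\section{Global existence for reaction diffusion equations}\label{s.global}

In this section $E$ is UMD with type $2$, and $A$ generates an analytic $C_0$-semigroup $S$ on $E$.
We are given a Banach space $B$, with norm $\|\cdot\|$, such that
$E_\theta\hookrightarrow B\hookrightarrow E$ and $S$ restricts to a $C_0$-semigroup of
contractions on $B$. The maps
\[
F:[0,T]\times\Omega\times B\to B,\qquad G:[0,T]\times\Omega\times B\to\g(H,E_{-\kappa_G})
\]
are measurable and adapted as before, and Lipschitz on balls, uniformly in $(t,\omega)$.
Suppressing $\omega$, we assume that there are $a,b,c,m>0$ such that
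\begin{equation}\label{eq.diss}
\begin{gathered}
\langle F(t,x+y)-F(t,y),x^*\rangle\le a(1+\|y\|)^m-b\|x\|^m,\\
\|F(t,y)\|\le a(1+\|y\|)^m,\qquad\|G(t,y)\|_{\g(H,E_{-\kappa_G})}\le c(1+\|y\|)
\end{gathered}
\end{equation}
whenever $x,y\in B$ and $x^*\in B^*$ satisfy $\|x^*\|=1$ and $\langle x,x^*\rangle=\|x\|$.
These are the conditions (F$''$) and (G$''$) of \cite{KvN}. The idea of bounding the drift
pathwise by the stochastic convolution is taken from \cite{Cer,KvN}. The proof below needs
neither Yosida approximations nor a preliminary existence theorem for bounded noise.

\begin{thm}\label{t.global}
Let $p>2$ and $\theta+\kappa_G<\frac12-\frac1p$. For every $\xi\in L^p(\Omega,\F_0;B)$ the maximal
solution $X$ of \eqref{SCP} in $B$ is global, and
\[
\E\|X\|_{C([0,T];B)}^p\le C(1+\E\|\xi\|^p),
\]
with $C$ independent of $\xi$ and of the local Lipschitz constants.
\end{thm}

\begin{proof}
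\emph{Step 1.} Fix $\omega$, and let $u,v\in C([0,t_0];B)$ satisfy $u=S*f$, where
$f=F(\cdot,u+v)$. We claim that
\begin{equation}\label{eq.path}
\|u\|_\infty\le R:=(2a/b)^{1/m}(1+\|v\|_\infty).
\end{equation}
Put $\varphi=\|u(\cdot)\|$. We have
\begin{equation}\label{eq.step}
u(t)=S(h)u(t-h)+\int_{t-h}^tS(t-s)f(s)\,ds
\end{equation}
and $f$ is bounded, so $\varphi(t)-t\|f\|_\infty$ is nonincreasing. Hence $\varphi$ is differentiable
almost everywhere and $\varphi(t)-\varphi(s)\le\int_s^t\varphi'$ for $s<t$. Let $t>0$ be a point of
differentiability which is a Lebesgue point of $f$. Apply a norming functional $x^*$ of $u(t)$ to
\eqref{eq.step}, use $\|S(h)\|\le1$, and let $h\downarrow0$. By \eqref{eq.diss},
\[
\varphi'(t)\le\langle f(t),x^*\rangle\le b\,(R^m-\varphi(t)^m).
\]
Thus $\varphi$ cannot increase on an interval where it exceeds $R$. As $\varphi(0)=0$, the claim follows.

\emph{Step 2.} Choose $q<\infty$ with $\beta:=\frac12-\frac1q>\theta+\kappa_G+\frac1p$. In type $2$
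the $\g$-norm is dominated by the norm of $L^2(I;\g(H,E_{-\kappa_G}))$, so
$\|\Phi\|_{\g,I}\lesssim|I|^\beta(\int_I\|\Phi(s)\|_p^q\,ds)^{1/q}$. For adapted $\Phi$, Lemma
\ref{l.conv} with $\nu>\frac1p$ and \eqref{eq.kolm} give
\begin{equation}\label{eq.max}
\|S\diamond\Phi\|_{L^p(\Omega;C([0,t];B))}^q\lesssim\int_0^t\|\Phi(s)\|_p^q\,ds .
\end{equation}
In particular, Picard iteration yields the global solutions $X^{(r)}$ for the coefficients
$F(\cdot,\pi_r\cdot)$ and $G(\cdot,\pi_r\cdot)$, where $\pi_r$ is now the radial retraction in $B$.
The maximal solution $X$ is defined by joining them, and it agrees with $X^{(r)}$ up to the exit time $\rho^{(r)}$.

\emph{Step 3.} Fix $r$ and put
\[
U(t):=1+\sup_{s\le t\wedge\rho^{(r)}}\|X^{(r)}(s)\|\le1+r+\|\xi\|,\qquad
\Phi:=G(\cdot,\pi_rX^{(r)}).
\]
Since $U(s)\ge1+r$ for $s>\rho^{(r)}$, we have $\|\Phi(s)\|\le c\,U(s)$ for all $s$. Apply
\eqref{eq.path} on $[0,t\wedge\rho^{(r)}]$ with $v=S(\cdot)\xi+S\diamond\Phi$ and $u=X^{(r)}-v$,
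and then use \eqref{eq.max}. With constants independent of $r$,
\[
\|U(t)\|_p^q\lesssim(1+\|\xi\|_p)^q+\int_0^t\|U(s)\|_p^q\,ds .
\]
Gronwall's lemma gives $\|U(T)\|_p\lesssim1+\|\xi\|_p$, and so
$\P(\rho^{(r)}<T)\le r^{-p}\,\E\,U(T)^p\to0$ as $r\to\infty$. Almost surely, therefore, $X=X^{(r)}$ on the
whole time interval for large $r$. The moment bound follows by monotone convergence.
\end{proof}

\appendix
\section{Semigroup bounds and convergence}

We use three textbook facts about analytic semigroups: the estimates for fractional powers and
the moment inequality \cite[Section 2.6]{Pazy}, and the Trotter--Kato theorem
\cite[Theorem 3.6.1]{ABHN}. Under (A1) and (A2), the last of these states that
$S_n(\cdot)x\to S_\infty(\cdot)x$ in $E$, uniformly on bounded intervals, for every $x\in E$.

\begin{lem}\label{l.sg}
Assume {\rm (A1)--(A3)}.
\begin{enumerate}
\item If $-\frac12<\alpha\le\eta<\frac12$ and $k\in\{0,1,2\}$, then
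\[
\|A_n^kS_n(t)\|_{\mathscr L(E_\alpha,E_\eta)}\lesssim t^{\alpha-\eta-k},\qquad0<t\le2T.
\]
\item Let $-\frac12<\alpha\le\theta$ and $x_n\to x_\infty$ in $L^p(\Omega;E_\alpha)$. Then
$A_n^kS_n(t)x_n\to A_\infty^kS_\infty(t)x_\infty$ in $L^p(\Omega;E_\theta)$ for $k\in\{0,1\}$ and
$0<t\le T$. If $\alpha=\theta$, then also $S_n(\cdot)x_n\to S_\infty(\cdot)x_\infty$ in
$L^p(\Omega;C([0,T];E_\theta))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the norms defined by $A_n$ this is the usual estimate, whose constant depends on $A_n$ only
through the constants in (A1). It carries over to the fixed norms by (A3).

(2) Fix $\eta\in(\theta,\frac12)$. By (1), dominated convergence and the density of $E_\eta$ in
$E_\alpha$, it is enough to consider a constant, deterministic sequence $x_n=x\in E_\eta$. The
sequences in question are then bounded in $E_\eta$ and in $C([0,T];E_\eta)$, respectively. In view of the
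moment inequality $\|y\|_\theta\lesssim\|y\|_0^{1-\theta/\eta}\|y\|_\eta^{\theta/\eta}$, we only need
convergence in $E$. For $k=0$ this is the Trotter--Kato theorem. For $k=1$, Taylor's formula and (1) give
\[
\big\|A_nS_n(t)x-h^{-1}[S_n(t+h)x-S_n(t)x]\big\|_0\lesssim ht^{-2}\|x\|_0
\]
for $n\in\ON$ and $0<h\le T$. Let $n\to\infty$ and then $h\downarrow0$.
\end{proof}

\end{document}
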